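# Multivariate regression with responses missing not at random: complete-data rates without complete cases

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a regression has many responses, whether a response is recorded often depends on the responses themselves, and no record may be complete. We show that the model can still be estimated at the complete-data rate if some always-observed covariates (shadow variables) are excluded from the missingness mechanism and have a coefficient matrix of full column rank. The mechanism is an arbitrary unknown function of all responses and all other covariates, and may be deterministic. For Gaussian data we require only that each pair of responses is recorded together with probability bounded below. The results extend to non-Gaussian data with linear shadow variables. With $p$ covariates, $q$ responses and shadow strength $h$, a closed-form estimator of the intercept, coefficient matrix and precision matrix has squared Frobenius error of order $pq/(nh^2)$. This is minimax optimal when $h\asymp1$ or $p\asymp q$. For sparse models of degree $d$, linear programs attain entrywise error of order $d\sqrt{\log(p+q)/n}$. Without the rank condition, or without jointly recorded pairs, even the coefficient matrix can be unidentified.

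## 1 Introduction

Regional studies of DNA methylation regress many correlated responses on genetic covariates. The targets are the coefficient matrix and the error precision matrix, and the responses have many gaps. Alam et al. (2025) estimate both matrices by a three-stage convex procedure built on the surrogate covariances of Loh and Wainwright (2012). Their theory assumes that responses are missing completely at random. They leave open more complex mechanisms, and missingness in covariates as well as responses.

This assumption is a serious restriction. If dropout depends on the methylation state of a site or its neighbours, the surrogates are biased, and the bias does not shrink with the sample size.

### 1.1 Motivation for the method

Little can be done about an unknown nonignorable mechanism without auxiliary information. Even when it affects only a fixed fraction of Gaussian records, the minimax errors for means, covariances and regression coefficients decay only logarithmically in $n$ (Ma et al., 2024; Verchand et al., 2026).

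The standard auxiliary information is a *shadow variable*, which is associated with the responses but does not otherwise influence missingness. Its conditional law given the responses is unaffected by selection. Brown (1990), Little and Wang (1996), Tang, Little and Raghunathan (2003) and Zhao and Ma (2018) use this invariance for multivariate responses. D'Haultfœuille (2010) and W. Li et al. (2023) treat a single response nonparametrically, and Bücker (2026) studies weak shadow variables in that setting. When the mechanism depends on the whole response vector, this approach conditions on that vector and therefore needs complete cases. With many responses there may be none.

Other work restricts the mechanism. Y. Li et al. (2023) assume self-censoring and still need complete cases. Sportisse, Boyer and Josse (2020) use reverse regressions in a low-rank model with restricted mechanisms. Bhattacharyya et al. (2025) learn a Gaussian from jointly observed pairs, under known coordinatewise self-censoring. To our knowledge, even identification was open for an unrestricted outcome-dependent mechanism without complete cases.

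### 1.2 Summary of the proposed method

For each response we construct a function of the covariates whose difference from that response is noise that the mechanism cannot see. This gives linear estimating equations involving at most two responses at a time. The main difficulty is to show that these equations determine the parameters stably, whatever the mechanism and the dimension. An exact identity, Lemma 2, does this. It leads to three results.

1. The model is identified from jointly recorded pairs (Theorem 1).
2. Without sparsity, split-sample two-stage least squares attains the complete-data rate once $n$ exceeds the number of parameters by a polylogarithmic factor (Theorem 2).
3. With sparsity, $n$ need only be logarithmic in $p+q$, and no irrepresentability condition is required (Theorem 3).

Section 2 gives the model and Section 3 the estimators. Section 4 states the guarantees and their converses, and Section 5 discusses limitations. Proofs are in Appendix A.

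### Notation

For vectors, $|\cdot|$, $|\cdot|_1$ and $|\cdot|_\infty$ are the Euclidean, $\ell_1$ and maximum norms, and $e_j$ is a coordinate vector. For matrices, $\|\cdot\|_2$, $\|\cdot\|_F$, $\|\cdot\|_{\max}$ and $\|\cdot\|_1$ are the operator norm, the Frobenius norm, the largest absolute entry and the largest absolute column sum. Constants $C$ and $1/c$ may change from line to line. They are bounded by polynomials in the quantities $L$, $1/\kappa$ and $1/\alpha$ introduced below, and never depend on the dimensions or on the mechanism in any other way.

## 2 Methods

Let $X=(U,V)\in\mathbb R^p$ be centred and always observed, with $V\in\mathbb R^m$. Let $Y\in\mathbb R^q$, and suppose that $Z=(X,Y)$ has a nonsingular covariance matrix $\Gamma$. Put $K=\Gamma^{-1}$ and $\bar Z=Z-\mathbb EZ$. The population regression is
$$
Y=\mu+B^\top X+\varepsilon,\qquad \mathbb E\varepsilon=0,\qquad \operatorname{Cov}(X,\varepsilon)=0 .
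$$
Write $\Sigma=\operatorname{Cov}(\varepsilon)$, $\Theta=\Sigma^{-1}$ and $\Sigma_X=\operatorname{Cov}(X)$. Let $\beta_j$ be column $j$ of $B$, and let $B_V$ be the rows of $B$ belonging to $V$. Block inversion gives
$$
K=\begin{pmatrix}\Sigma_X^{-1}+B\Theta B^\top&-B\Theta\\-\Theta B^\top&\Theta\end{pmatrix}.\tag{1}
$$
We observe $n$ independent copies of $(X,R,R_1Y_1,\dots,R_qY_q)$, where $R\in\{0,1\}^q$.

**Assumption 1 (Exclusion).** $R$ is independent of $V$ given $(U,Y)$.

**Assumption 2 (Model).** One of the following holds.

- (a) The residual $\xi$ of the population least squares regression of $V$ on $(1,U,Y)$ is independent of $(U,Y)$.
- (b) The error $\varepsilon$ is Gaussian and independent of $X$. Given $U$, the vector $V$ has a weakly differentiable density $f(v\mid u)$ with square-integrable score.

Both versions hold when $Z$ is Gaussian. Version (a) leaves the law of $(U,Y)$ free, so $U$ may contain genotypes and $Y$ may contain proportions. Incomplete covariates can be included in $Y$.

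**Assumption 3 (Pairwise observation).** There is $\kappa>0$ such that, for all $j,k$ and all affine functions $G$ of $Z$,
$$
\pi_{jk}:=\Pr(R_j=R_k=1)\ge\kappa,\qquad \mathbb E[R_jG^2]\ge\kappa\,\mathbb EG^2 .
$$

For Gaussian $Z$, the first inequality implies the second with $\kappa^3/32$ in place of $\kappa$. Indeed, a nondegenerate normal $G$ with $\mathbb EG^2=1$ has density at most $1$ on $[-1/4,1/4]$. Hence $\Pr(|G|\le\pi_{jj}/4)\le\pi_{jj}/2$ and $\mathbb E[R_jG^2]\ge\pi_{jj}^3/32$. No lower bound is placed on observation probabilities *given* $Y$.

**Assumption 4 (Relevance).** $B_V$ has rank $q$.

Let $\gamma(X)=(\Sigma_X^{-1}X)_V$ under Assumption 2(a), and $\gamma(X)=-\nabla_v\log f(V\mid U)$ under 2(b). In both cases $\gamma$ is determined by the law of $X$. Define
$$
S=\gamma(X)-B_V\Theta\varepsilon .
$$
From now on, $\nabla$ is the gradient in $V$ with $(U,Y,R)$ held fixed. Under 2(a), call a square-integrable $\psi(Z,R)$ *admissible* if it has the form $\psi_0(U,Y,R)+\psi_1(R)^\top V$. Under 2(b), call it admissible if it is continuously differentiable in $V$ with bounded gradient. The next lemma is a conditional form of the identity of Stein (1981), used as in score matching (Hyvärinen, 2005).

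**Lemma 1.** *Under Assumptions 1 and 2, $\mathbb E[\psi S]=\mathbb E[\nabla\psi]$ for every admissible $\psi$. Under 2(a), moreover, $S=(K\bar Z)_V$, and $S$ is independent of $(U,Y,R)$.*

We identify $w\in\mathbb R^m$ with the vector in $\mathbb R^p$ whose $U$-coordinates vanish. By Assumption 4, we can choose $w_j\in\mathbb R^m$ with $B^\top w_j=\Sigma e_j$. Then
$$
\eta_j:=w_j^\top S=T_j-Y_j,\qquad T_j:=\mu_j+\beta_j^\top X+w_j^\top\gamma(X).\tag{2}
$$
The vector $S$ involves every response, but $\eta_j$ involves only $Y_j$. The proxy $T_j$ plays the role of the representer of W. Li et al. (2023). Its coefficients are unknown, and they cannot be found by regressing on $Y$ when $Y$ is never fully observed.

Under 2(a), $T_j=\mu_j+a_j^\top X$ with $a_j=\beta_j+\Sigma_X^{-1}w_j$. To estimate $\theta_j=(\mu_j,a_j,w_j)$, we use the observable vector
$$
\phi_j=R_j\,\big(R_k,\;R_kX,\;R_kY_k\big)_{k=1}^q\in\mathbb R^{q(p+2)} .
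$$
For $\theta=(a_0,a,w)\in\mathbb R^{1+p+m}$, define the matrix $J_j$, the vector $b_j$ and the function $G_\theta$ by
$$
J_j\theta=\mathbb E\big[\phi_j(a_0+a^\top X)-(\nabla\phi_j)w\big],\qquad b_j=\mathbb E[\phi_jY_j],\qquad G_\theta=a_0+a^\top X-w^\top S .
$$
The entries of $\nabla\phi_j$ are $0$ or $R_jR_k$, so $J_j$ and $b_j$ are moments of the observed data. Lemma 1 gives
$$
J_j\theta=\mathbb E[\phi_jG_\theta],\qquad J_j\theta-b_j=\mathbb E[\phi_j(G_\theta-Y_j)],\tag{3}
$$
where
$$
G_\theta-Y_j=(a_0-\mu_j)+(a-\Sigma_X^{-1}w-\beta_j)^\top X+(\Theta B^\top w-e_j)^\top\varepsilon .\tag{4}
$$
In particular, $\theta_j$ solves the linear system $J_j\theta=b_j$.

## 3 Estimation

### 3.1 Unstructured parameters

We use split-sample instrumental variables (Angrist and Krueger, 1995). Let $\hat J_j$ and $\hat H_j$ be the sample versions of $J_j$ and $H_j:=I+\mathbb E[\phi_j\phi_j^\top]$ on the first half of the data. Let $\hat J_j'$ and $\hat b_j'$ be computed on the second half. Put $\hat\Sigma_X=n^{-1}\sum_iX_iX_i^\top$.

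**Stage I.** Set $\hat M_j=\hat H_j^{-1/2}\hat J_j$. Delete the intercept column of $\hat M_1$ and take the $p+q$ leading right singular vectors. Let $\mathcal V$ be the span of these vectors and the intercept axis. Let $Q_j$ be the orthogonal projector onto $\hat M_j\mathcal V$.

**Stage II.** For each $j$, find $\hat\theta_j=(\hat\mu_j,\hat a_j,\hat w_j)\in\mathcal V$ such that
$$
Q_j\hat H_j^{-1/2}(\hat J_j'\hat\theta_j-\hat b_j')=0 .
$$

**Stage III.** Let $\hat A$ and $\hat W$ have columns $\hat a_j$ and $\hat w_j$. Return $\hat\mu$ and
$$
\hat B=\hat A-\hat\Sigma_X^{-1}\hat W,\qquad \hat\Sigma=\tfrac12(\hat W^\top\hat B+\hat B^\top\hat W),\qquad\hat\Theta=\hat\Sigma^{-1}.
$$

### 3.2 Sparse parameters

Here $\hat J_j$ and $\hat b_j$ use the whole sample. The vector $w_j$ need not be sparse when $K$ is. However, (1) gives
$$
K\binom{w_j}{0}=\binom{a_j}{-e_j},\tag{5}
$$
so an estimate of $K$ constrains the proxies, and better proxies improve the estimate of $K$. Start from $\hat K=0$ and repeat the following for $t=0,\dots,\lceil\log_2\log_2n\rceil$.

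**Stage I.** For each $j$, find any $\hat\theta_j=(\hat\mu_j,\hat a_j,\hat w_j)$ satisfying
$$
|\hat\theta_j|_1\le3L^2,\quad|\hat w_j|_1\le L,\quad|\hat J_j\hat\theta_j-\hat b_j|_\infty\le4L^2\lambda,\quad\Big|\binom{\hat a_j}{-e_j}-\hat K\binom{\hat w_j}{0}\Big|_1\le L\tau_t .
$$

**Stage II.** Form the surrogate covariance matrix $\hat\Gamma$ with blocks
$$
\hat\Gamma_{XX}=\hat\Sigma_X,\qquad\hat\Gamma_{XY}=\hat\Gamma_{YX}^\top=\hat\Sigma_X\hat A-\hat W,\qquad\hat\Gamma_{YY}=\hat\Gamma_{YX}\hat A .
$$

**Stage III.** Replace column $l$ of $\hat K$ by a minimizer of $|x|_1$ subject to $|\hat\Gamma x-e_l|_\infty\le Lr_t$. This is the CLIME program of Cai, Liu and Luo (2011).

After the last round, set $\hat\Theta=\hat K_{YY}$. Let $\hat\beta_j$ minimize $|\beta|_1$ subject to $|\hat\Sigma_X\beta-\hat\Gamma_{XY}e_j|_\infty\le(L+1)r_t$, as in Candès and Tao (2007). All these optimization problems are linear programs.

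### 3.3 Tuning parameter selection

The first estimator has no tuning parameters. The second takes the bounds $L,d$ of Assumption 6 below and uses
$$
\lambda=C_0\sqrt{\log(p+q)/n},\qquad\tau_0=L,\qquad r_t=C_1\sqrt{\lambda(\lambda+\tau_t)},\qquad\tau_{t+1}=4L^2d\,r_t ,
$$
where $C_0\ge2L$ and $C_1$ are sufficiently large constants.

## 4 Theoretical properties

### 4.1 Identification

**Lemma 2.** *Suppose Assumptions 1–4 hold. Fix $j$ and $G=g_0+g^\top X+u^\top\varepsilon$, and define*
$$
F=g_0+g^\top X+\sum_{k=1}^qu_k\Big\{w_k^\top\gamma(X)-\frac{\pi_{jj}}{\pi_{jk}}R_k\eta_k\Big\}.\tag{6}
$$
*Then $F$ is a function of the observed data, and*
$$
\mathbb E[R_jFG]=\mathbb E[R_jG^2].\tag{7}
$$

Expression (6) has the augmented inverse probability form of Robins, Rotnitzky and Zhao (1994). Its weights ignore the dependence of $R$ on $Y$, so they are not the true propensities. This causes no bias because they multiply only the noise $\eta_k$. By (4), any error in the parameters corresponds to a nonzero $G$. Identity (7) says that a sum of pairwise observable terms detects that error, with no loss depending on $q$.

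**Theorem 1.** *Suppose Assumptions 1–4 hold. Then any law of $(Z,R)$ that satisfies Assumption 1 and the same version of Assumption 2, and has the same observed-data distribution, has the same $(\mu,B,\Sigma)$.*

### 4.2 Estimation error for unstructured parameters

**Assumption 5.** For some $L\ge1$ and $h\in(0,1]$:

- the eigenvalues of $\Gamma$ lie in $[1/L,L]$, and $|\mu|_\infty\le L$;
- $v^\top\bar Z$ has sub-Gaussian norm at most $L|v|$ for every $v$;
- $B_V^\top B_V\succeq hI$.

**Lemma 3.** *Suppose Assumptions 1, 2(a), 3 and 5 hold. Let $W\in\mathbb R^{m\times q}$ satisfy $B^\top W=\Sigma$ and $\|W\|_2\le Ch^{-1/2}$. Then, for every $j$ and $G=g_0+g^\top X+u^\top\varepsilon$,*
$$
\mathbb EG^2+|W^\top g|^2\le\frac Ch\,\big|H_j^{-1/2}\mathbb E[\phi_jG]\big|^2 .
$$

**Theorem 2.** *Suppose Assumptions 1, 2(a), 3 and 5 hold, and $n\ge Ch^{-3}pq\log^2(en)$. With probability at least $1-\alpha$, the estimator of Section 3.1 is well defined and*
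$$
|\hat\mu-\mu|^2+\|\hat B-B\|_F^2+\|\hat\Sigma-\Sigma\|_F^2+\|\hat\Theta-\Theta\|_F^2\le\frac{Cpq}{nh^2}.\tag{8}
$$

The constant is polynomial in $1/\kappa$. For example, suppose the data are Gaussian, the responses are exchangeable, and only the two largest responses in each record are reported. Then polynomially many records still suffice, and the analyst need not know the reporting rule.

### 4.3 Estimation error for sparse parameters

**Assumption 6.** For some $L\ge1$ and $d\ge1$:

- each column of $K$ has at most $d$ nonzero entries, and $\|K\|_1\le L$;
- each coordinate of $\bar Z$ has sub-Gaussian norm at most $L$, and $|\mu|_\infty\le L$;
- for each $j$, some $w_j\in\mathbb R^m$ satisfies $B^\top w_j=\Sigma e_j$ and $|w_j|_1\le L$.

By (1), $K$ is sparse whenever $\Sigma_X^{-1}$, $\Theta$ and $B$ have sparse rows and columns. The last condition is an $\ell_1$ form of Assumption 4. It holds, for instance, if $\|\Sigma\|_1$ is bounded and each response has a shadow variable that enters no other equation and has a coefficient bounded away from zero. The analyst need not know which shadow variable that is.

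**Theorem 3.** *Suppose Assumptions 1, 2(a), 3 and 6 hold, and $n\ge C\log(p+q)$. With probability at least $1-\alpha$, the estimator of Section 3.2 is well defined and*
$$
|\hat\mu-\mu|_\infty+\|\hat\Gamma-\Gamma\|_{\max}+\|\hat K-K\|_{\max}\le Cd\sqrt{\frac{\log(p+q)}n}.
$$
*On the same event, every $\beta_j$ with $s_j$ nonzero entries and $|\beta_j|_1\le L$ satisfies*
$$
|\hat\beta_j-\beta_j|\le Cd\sqrt{s_j\log(p+q)/n}.
$$

For bounded $d$, these are the usual complete-data orders. If the nonzero entries of $\Theta$ are at least $\vartheta$ in absolute value, thresholding $\hat\Theta$ at $\vartheta/2$ recovers its support once $n\ge Cd^2\vartheta^{-2}\log(p+q)$.

### 4.4 Necessity of the assumptions and lower bounds

**Proposition 1.** *All mechanisms below satisfy Assumption 1.*

*(a) Let $Z$ be any Gaussian vector with $\operatorname{rank}B_V<q$. There is a mechanism, giving complete records with probability at least $0.99$, under which $\Sigma$ is not identified among Gaussian models. If $B\ne0$, neither is $B$.*

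*(b) There are Gaussian models with $p=m=q=2$ and different invertible matrices $B$ that have the same observed-data distribution. In them each response is recorded with probability $1/5$, but never both.*

*(c) Let $q\ge3$, let $X=V$ have finite support, and let $\varepsilon$ be Gaussian and independent of $X$. Suppose that the vectors $\Theta B^\top x$, for $x$ in the support, remain distinct after deleting any two coordinates. There is a mechanism satisfying Assumption 3 under which every parameter near $(\mu,B,\Sigma)$ is compatible with the observed-data distribution.*

By Theorem 1 and part (a), a Gaussian model is identified under every mechanism satisfying Assumptions 1 and 3 **if and only if** $\operatorname{rank}B_V=q$. Part (b) shows that pairs are needed even for $B$. Part (c) shows that the density requirement in Assumption 2(b) cannot simply be dropped.

**Proposition 2.** *Let $p\ge m\ge q$, $h\le1/16$ and $\kappa\le1/256$, and let $L$ exceed an absolute constant. Let $n$ be sufficiently large in terms of $p,q,h$. For every estimator, there is a Gaussian model satisfying Assumptions 1, 3 and 5 under which, with probability at least $1/3$, the left side of (8) is at least*
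$$
c\Big(\frac{pq}n+\frac{q^2}{nh^2}\Big).
$$

The first term applies even to complete data. Thus (8) is minimax optimal for fixed $h$, and its dependence on $h$ is optimal when $p\asymp q$.

## 5 Discussion and conclusion

With shadow variables of full rank, an unknown outcome-dependent mechanism changes the error of multivariate regression by only a constant factor. The mechanism never has to be modelled or estimated.

The cost is the need for at least as many shadow variables as responses, with an exclusion restriction justified by the application. In a methylation study, continuous measurements from a second assay are natural candidates. Genotypes can be placed in $U$, where they may influence missingness directly. Proposition 1(c) shows that they cannot in general serve as the only shadow variables. Our results therefore complement those of Alam et al. (2025), which need no shadow variables but assume a completely random mechanism.

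We have not determined the optimal dependence on $d$ in Theorem 3, or the minimax rate when $p\gg q$ and $h$ is small. The estimators have not been evaluated numerically.

## Appendix A Technical proofs

### A.1 Proof of Lemma 1

Under 2(a), (1) gives $(K\bar Z)_X=\Sigma_X^{-1}X-B\Theta\varepsilon$. Hence $S=(K\bar Z)_V=K_{VV}\xi$, where $\operatorname{Cov}(\xi)=K_{VV}^{-1}$. Assumptions 1 and 2(a) make $\xi$ independent of $(U,Y,R)$. Conditionally on these variables, $\mathbb ES=0$ and $\mathbb E[SV^\top]=I$, which proves the claim.

Under 2(b), Assumption 1 shows that the density of $V$ given $(U,Y,R)$ is proportional to $f(v\mid U)\exp(-\varepsilon^\top\Theta\varepsilon/2)$, with $\varepsilon=Y-\mu-B^\top(U,v)$. Its negative logarithmic gradient is $S$. Let $\chi$ be smooth, compactly supported and equal to one near zero. Conditional integration by parts proves the identity for $\psi\,\chi(V/t)$. Since $\psi$ and $S$ are square integrable, dominated convergence applies as $t\to\infty$. ∎

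### A.2 Proofs of Lemma 2 and Theorem 1

By (2), $R_k\eta_k$ is a function of the observed data, and so is $F$. Since $w_k^\top\gamma(X)=\varepsilon_k+\eta_k$,
$$
F-G=\sum_ku_k\Big(1-\frac{\pi_{jj}}{\pi_{jk}}R_k\Big)\eta_k .\tag{9}
$$
The function $\psi_k=R_j(1-\pi_{jj}R_k/\pi_{jk})G$ is admissible, and $\nabla G$ is a constant vector. Lemma 1 gives
$$
\mathbb E[\psi_k\eta_k]=\mathbb E\Big[R_j\Big(1-\frac{\pi_{jj}}{\pi_{jk}}R_k\Big)\Big]\,w_k^\top\nabla G=0 .
$$
Multiplying by $u_k$ and summing proves (7). ∎

For Theorem 1, fix $j$, a triple $(\beta_0,\beta,w)$ and $\iota\in\{0,1\}$. For admissible functions $\psi$ of the observed data, put
$$
\Phi(\psi)=\mathbb E\Big[R_j\big\{(\beta_0+\beta^\top X+w^\top\gamma(X)-\iota Y_j)\psi-w^\top\nabla\psi\big\}\Big].
$$
This functional is determined by the observed-data distribution. By Lemma 1, $\Phi(\psi)=\mathbb E[R_jG\psi]$, where
$$
G=(\beta_0-\iota\mu_j)+(\beta-\iota\beta_j)^\top X+(\Theta B^\top w-\iota e_j)^\top\varepsilon .
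$$
Suppose $\Phi\equiv0$. Then $\mathbb E[R_jGF]=0$: under 2(a), $F$ is admissible, and under 2(b), admissible functions are dense among square-integrable functions of the observed data. Lemma 2 and Assumption 3 force $G=0$. Therefore
$$
\Phi\equiv0\iff\beta_0=\iota\mu_j,\quad\beta=\iota\beta_j,\quad B^\top w=\iota\Sigma e_j .\tag{10}
$$

Let a competing law have parameters $(\mu',B',\Sigma')$. The implication from right to left in (10) uses only Lemma 1, so it also holds for these parameters. Taking $\iota=0$ gives $\ker B_V'^\top\subseteq\ker B_V^\top$, so $B_V'$ has rank $q$. We can therefore choose $w$ with $B'^\top w=\Sigma'e_j$. Applying (10) to $(\mu_j',\beta_j',w)$ with $\iota=1$ gives $\mu_j'=\mu_j$ and $\beta_j'=\beta_j$. This holds for all $j$, so $B'=B$. Finally, (10) gives $\Sigma e_j=B^\top w=\Sigma'e_j$. ∎

### A.3 Proof of Lemma 3

Define the proxies using the columns of $W$, so that $|a_k|\le Ch^{-1/2}$. Assumption 5 gives $\mathbb EG^2\asymp g_0^2+|g|^2+|u|^2$. Put $N=|H_j^{-1/2}\mathbb E[\phi_jG]|$. For $\psi=z^\top\phi_j$, Cauchy–Schwarz gives
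$$
|\mathbb E[\psi G]|\le N\,(|z|^2+\mathbb E\psi^2)^{1/2}.\tag{11}
$$

First take $\psi=R_jF$. Explicitly,
$$
R_jF=R_j\{g_0+(g+\Sigma_X^{-1}Wu)^\top X\}-\sum_ku_k\frac{\pi_{jj}}{\pi_{jk}}R_jR_k(\mu_k+a_k^\top X-Y_k).\tag{12}
$$
The first term uses block $j$ of $\phi_j$, and the $k$th summand uses block $k$. Hence $|z|^2\le Ch^{-1}\mathbb EG^2$. By (9), $F-G=v(R)^\top W^\top S$ with $|v(R)|\le|u|/\kappa$. Since $S$ is independent of $R$ and has covariance $K_{VV}$, we also have $\mathbb E\psi^2\le Ch^{-1}\mathbb EG^2$. Lemma 2, Assumption 3 and (11) now give $\kappa\,\mathbb EG^2\le CN(\mathbb EG^2/h)^{1/2}$. Thus $\mathbb EG^2\le CN^2/h$.

Next take $\psi=\sum_kx_kR_jR_k\eta_k/\pi_{jk}$ for a unit vector $x$. The same estimates give $|z|^2+\mathbb E\psi^2\le C/h$. Lemma 1 gives
$$
\mathbb E[\psi G]=x^\top W^\top(g-Bu)=x^\top(W^\top g-\Sigma u).
$$
By (11), $|W^\top g|\le|\Sigma u|+CNh^{-1/2}\le CNh^{-1/2}$. ∎

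### A.4 Proof of Theorem 2

Note that $q\le m\le p$.

*Step 1: the population system.* For $\delta=(a_0,a,w)$,
$$
G_\delta=a_0+(a-\Sigma_X^{-1}w)^\top X+(\Theta B^\top w)^\top\varepsilon .
$$
Any affine function $g_0+g^\top X+u^\top\varepsilon$ is obtained by taking $a_0=g_0$, $w=B_V(B_V^\top B_V)^{-1}\Sigma u$ and $a=g+\Sigma_X^{-1}w$. Hence $\mathcal N=\{\delta:G_\delta=0\}$ has codimension $1+p+q$, is orthogonal to the intercept axis, and satisfies
$$
\operatorname{dist}(\delta,\mathcal N)^2\le Ch^{-1}\mathbb EG_\delta^2 .\tag{13}
$$
The matrix $W^*=B_V(B_V^\top B_V)^{-1}\Sigma$ meets the conditions of Lemma 3. Put $M_j=\hat H_j^{-1/2}J_j$. Whenever $\hat H_j\preceq2H_j$, Lemma 3, (3) and (13) show that $\ker M_j=\mathcal N$ and
$$
|M_j\delta|\ge\sigma\operatorname{dist}(\delta,\mathcal N),\qquad\sigma:=ch .\tag{14}
$$

*Step 2: concentration.* Put $\hat M_j'=\hat H_j^{-1/2}\hat J_j'$. We claim that, with probability at least $1-\alpha/3$, for all $j$,
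$$
\tfrac12H_j\preceq\hat H_j\preceq2H_j,\qquad\|\hat M_j-M_j\|_2\le\frac\sigma{12},\qquad\|\hat M_j'-M_j\|_2\le\frac\sigma{12}.\tag{15}
$$
We use the matrix Bernstein inequality (Tropp, 2015, Theorem 6.1.1). For independent centred symmetric $D\times D$ matrices with $\|E_i\|_2\le b$ and $v=\|\sum_i\mathbb EE_i^2\|_2$, it states that
$$
\Pr\Big(\Big\|\sum_iE_i\Big\|_2\ge x\Big)\le2D\exp\{-x^2/(2v+2bx/3)\}.
$$
Let $\omega=(H_j^{-1/2}\phi_j,1,X)$. Then $\|\mathbb E\omega\omega^\top\|_2\le C$ and $|\omega|^2\le Cq(1+|\bar Z|^2)$. Set $\omega$ to zero on the event $|\bar Z|^2>Cp\log n$, which has probability at most $n^{-4}$. This alters no observation with probability at least $1-n^{-3}$. By Cauchy–Schwarz, it changes $\mathbb E\omega\omega^\top$ by at most $Cpq/n^2$ in operator norm.

Apply the inequality with $b=Cpq\log n$ and $v\le Cnb$, and take a union bound over $j$ and the two halves. With probability at least $1-C/n$, all sample second-moment matrices of $\omega$ are within $C\sqrt{pq\log^2(n)/n}$ of their expectations.

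This controls $\hat H_j$ and the $(a_0,a)$-columns of $\hat J_j$ and $\hat J_j'$. The $w$-columns have operator-norm error at most $\sqrt q\max_k|\hat\pi_{jk}-\pi_{jk}|$. By Hoeffding's inequality, this is at most $C\sqrt{q\log(n)/n}$ for all $j$, with probability at least $1-C/n$. Since $\hat H_j\succeq I$, the sample size condition yields (15).

*Step 3: the subspace $\mathcal V$.* Restricted to the $(a,w)$-coordinates, $M_1$ has $p+q$ nonzero singular values, all at least $\sigma$. The leading $p+q$ singular values of the restricted $\hat M_1$ are therefore at least $11\sigma/12$. A unit vector $\nu\in\mathcal N$ has $|\hat M_1\nu|\le\sigma/12$, so its projection onto $\mathcal V$ has norm at most $1/11$. Consequently,
$$
\operatorname{dist}(\delta,\mathcal N)\ge|\delta|/2\qquad(\delta\in\mathcal V).\tag{16}
$$
Thus $\mathcal V$ is a complement of $\mathcal N$, and the projection onto $\mathcal V$ along $\mathcal N$ has norm at most $2$. It fixes the intercept axis and preserves its orthogonal complement.

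Apply this one projection to all the solutions $\theta_j$ built from $W^*$. We obtain $\theta_j^\circ\in\mathcal V$ with $G_{\theta_j^\circ}=Y_j$. Their $w$-parts form a matrix $W^\circ$ with
$$
B^\top W^\circ=\Sigma,\qquad\|W^\circ\|_2\le Ch^{-1/2}.
$$
These objects depend only on the first half of the sample.

*Step 4: the second half.* For $\delta\in\mathcal V$, (14)–(16) give
$$
|Q_j\hat M_j'\delta|\ge|\hat M_j\delta|-\tfrac\sigma6|\delta|\ge|M_j\delta|-\tfrac\sigma4|\delta|\ge\tfrac12|M_j\delta| .
$$
So $Q_j\hat M_j'$ maps $\mathcal V$ bijectively onto $\hat M_j\mathcal V$, and Stage II has a unique solution. With $\delta_j=\hat\theta_j-\theta_j^\circ$,
$$
|M_j\delta_j|\le2|Q_j\hat H_j^{-1/2}\zeta_j|,\qquad\zeta_j=\hat J_j'\theta_j^\circ-\hat b_j' .
$$
Condition on a first half for which the first two parts of (15) hold. Then $\zeta_j$ is an average of independent centred copies of $\eta\phi_j-(\nabla\phi_j)w_j^\circ$, where $\eta=w_j^{\circ\top}S$. The subtracted term is the conditional mean of $\eta\phi_j$ given $(U,Y,R)$.

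Given $(U,Y,R)$, any $\psi=z^\top\phi_j$ is affine in $\xi$. The vector $\xi$ is sub-Gaussian with covariance at least $I/L$, so the conditional $L^4$ and $L^2$ norms of $\psi$ are comparable. Hence $\mathbb E[\eta^2\psi^2]\le Ch^{-1}\mathbb E\psi^2$, and
$$
\operatorname{Cov}(\zeta_j)\preceq\frac C{nh}\hat H_j .
$$
Each $Q_j$ has rank at most $3p$. By Markov's inequality, outside a further event of probability $\alpha/3$,
$$
\sum_j|M_j\delta_j|^2\le\frac{Cpq}{nh}.
$$

Put $r^2=pq/(nh^2)$ and $E=\hat A-\Sigma_X^{-1}\hat W-B$. Since $G_{\delta_j}=G_{\hat\theta_j}-Y_j$, equation (4) and Lemma 3 with $W=W^\circ$ give
$$
|\hat\mu-\mu|^2+\|E\|_F^2+\|B^\top\hat W-\Sigma\|_F^2+\|W^{\circ\top}E\|_F^2\le Cr^2 .\tag{17}
$$
By (13) and (16), also $\|\hat W-W^\circ\|_F\le Crh^{-1/2}$. The sample size condition gives $r^2\le h$, so $\|\hat W\|_2\le Ch^{-1/2}$.

*Step 5: the parameters.* Sub-Gaussian sample covariances satisfy $\mathbb E\|\hat\Sigma_X-\Sigma_X\|_2\le C\sqrt{p/n}$ for $n\ge p$ (Vershynin, 2018, Theorem 4.7.1). Thus $\Delta=\hat\Sigma_X^{-1}-\Sigma_X^{-1}$ has $\|\Delta\|_2\le C\sqrt{p/n}$ with probability at least $1-\alpha/3$. It follows that
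$$
\|\Delta\hat W\|_F\le C\sqrt{pq/(nh)}\le Cr,\qquad\|\hat W^\top\Delta\hat W\|_F\le Cr .
$$
Now $\hat B-B=E-\Delta\hat W$, and
$$
\hat W^\top\hat B-\Sigma=(\hat W^\top B-\Sigma)+W^{\circ\top}E+(\hat W-W^\circ)^\top E-\hat W^\top\Delta\hat W .
$$
The third term has Frobenius norm at most $Cr^2h^{-1/2}\le Cr$, and the others have already been bounded by $Cr$. This proves the bounds for $\hat B$ and $\hat\Sigma$.

A large enough constant in the sample size condition ensures $\|\hat\Sigma-\Sigma\|_2\le1/(2L)$. Then $\hat\Theta-\Theta=\hat\Theta(\Sigma-\hat\Sigma)\Theta$ also has Frobenius norm at most $Cr$. ∎

### A.5 Proof of Theorem 3

Each entry of $\hat J_j$, $\hat b_j$ and $\hat\Sigma_X$ is an average of independent variables with sub-exponential norm at most $C$. There are polynomially many entries in $p+q$. By Bernstein's inequality, all are within $\lambda$ of their means with probability at least $1-\alpha$. The rest of the proof is deterministic on this event.

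We show by induction that $\|\hat K-K\|_1\le\tau_t$ at the start of round $t$. This holds for $t=0$.

*Stage I.* By (5), $|a_j|_1\le L^2$, and the true $\theta_j$ is feasible. For any feasible point, put
$$
\rho_0=\hat\mu_j-\mu_j,\qquad\rho=\binom{\hat a_j}{-e_j}-K\binom{\hat w_j}0,\qquad G=G_{\hat\theta_j}-Y_j=\rho_0+\rho^\top\bar Z .
$$
The constraints, the induction hypothesis and (3) give
$$
|\rho|_1\le2L\tau_t,\qquad|\mathbb E[\phi_jG]|_\infty\le8L^2\lambda .
$$
The coefficient of $\varepsilon$ in $G$ is $u=\rho_Y$. By (9),
$$
F=\rho_0+\rho_X^\top X+\sum_ku_k\Big\{a_k^\top X-\frac{\pi_{jj}}{\pi_{jk}}R_k(\mu_k+a_k^\top X-Y_k)\Big\}.
$$
Hence $R_jF=z^\top\phi_j$ with $|z|_1\le|\rho_0|+C|\rho|_1$. Lemma 2 and Assumption 3 imply
$$
\kappa(\rho_0^2+\rho^\top\Gamma\rho)\le z^\top\mathbb E[\phi_jG]\le C\lambda(|\rho_0|+\tau_t).
$$
Thus $\rho_0^2+\rho^\top\Gamma\rho\le C\lambda(\lambda+\tau_t)$. The diagonal of $\Gamma$ is bounded, so Cauchy–Schwarz gives
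$$
|\rho_0|+|\Gamma\rho|_\infty\le C\sqrt{\lambda(\lambda+\tau_t)}.\tag{18}
$$

*Stage II.* The two blocks of $\Gamma\rho$ are
$$
\Sigma_X\hat a_j-\hat w_j-\Gamma_{XY}e_j\qquad\text{and}\qquad\Gamma_{YX}\hat a_j-\Gamma_{YY}e_j .
$$
Since $|\hat a_j|_1\le3L^2$, (18) bounds the entrywise error of $\hat\Gamma_{XY}$, and then that of $\hat\Gamma_{YY}$. For large enough $C_1$, we obtain $\|\hat\Gamma-\Gamma\|_{\max}\le r_t$ and $|\hat\mu-\mu|_\infty\le r_t$.

*Stage III.* The column $x=Ke_l$ is feasible, so the minimizer satisfies $|\hat x|_1\le|x|_1\le L$. Hence $|\Gamma\hat x-e_l|_\infty\le2Lr_t$, and multiplying by $K$ gives $|\hat x-x|_\infty\le2L^2r_t$. Because $|\hat x|_1\le|x|_1$, the $\ell_1$ error off the support of $x$ is at most the error on it. Therefore $|\hat x-x|_1\le4L^2dr_t=\tau_{t+1}$, which completes the induction.

*Convergence.* Let $y_t=1+\tau_t/\lambda$ and $D=1+4L^2C_1d$. Then $y_{t+1}\le D\sqrt{y_t}$, so $y_t\le D^2y_0^{2^{-t}}$. Also $y_0\le1+\sqrt n\le n$. In the last round $y_t\le2D^2$, and so $r_t\le Cd\lambda$. This proves the first claim.

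For the second claim, $\beta_j$ is feasible for its program. As in Stage III, $\delta=\hat\beta_j-\beta_j$ satisfies $|\Sigma_X\delta|_\infty\le2(L+1)r_t$ and $|\delta|_1\le2\sqrt{s_j}|\delta|$. Since $\|K\|_2\le L$, we have $\Sigma_X\succeq I/L$. Hence $|\delta|^2/L\le\delta^\top\Sigma_X\delta\le Cr_t\sqrt{s_j}|\delta|$. ∎

### A.6 Proof of Proposition 1

In each part, the competing models have the same law of $X$. It therefore suffices to match the sub-distributions on nonempty patterns, because the empty pattern receives the remainder.

*(a)* The coefficient of $Y$ in $\mathbb E[V\mid U,Y]$ is $K_{VV}^{-1}B_V\Theta$. Choose $z\ne0$ with $B_V\Theta z=0$. Choose $v\ne0$, with $Bv\ne0$ if $B\ne0$. For small $t\ne0$, put $M=I+tzv^\top$ and $Y'=\mu+M(Y-\mu)$. Since $B_V\Theta M=B_V\Theta$, the conditional kernels of $V$ given $(U,Y)$ and given $(U,Y')$ coincide.

The model $(X,Y')$ has $B'=B+tBvz^\top$ and $\Sigma'=M\Sigma M^\top$. Thus $B'\ne B$ if $B\ne0$. Also $\Sigma'\ne\Sigma$, because $zv^\top\Sigma+\Sigma vz^\top\ne0$.

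Let $g,g'$ be the densities of $(U,Y)$ and $(U,Y')$. Reveal all responses with probability $\min(1,g'/g)$ in the first model and $\min(1,g/g')$ in the second, and otherwise reveal none. In both models, complete records have sub-density $\min(g,g')$ times the common kernel. Its mass tends to one as $t\to0$.

*(b)* Let $v_1=(\cosh t,\sinh t)^\top$ and $v_2=(\sinh t,\cosh t)^\top$. Put $A_t=(\cosh t)(v_1,v_2)$ and
$$
N_t=I+\tfrac12(e_2e_2^\top-v_2v_2^\top)=I+\tfrac12(e_1e_1^\top-v_1v_1^\top),\qquad D_t=A_t^{-1}(2I-N_t)A_t^{-1}.
$$
For small $t$, let $Y\sim N(0,D_t)$, with density $g$, and let $X\mid Y\sim N(A_tY,N_t)$. Then $X\sim N(0,2I)$.

Let $g_1$ be the density under which $Y_1$ and $Y_2+Y_1\tanh t$ are independent centred normals with variances $1/2$ and $1/(2\cosh^2t)$. Define $g_2$ by exchanging the coordinates. Reveal $Y_j$ alone with probability $g_j(Y)/(5g(Y))$, and otherwise reveal nothing. For small $t$, these probabilities are at most $1/2$, because the covariance of $g_j$ is near $I/2$ and $D_t$ is near $I$.

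Each nonempty pattern has probability $1/5$. We have $v_1\cosh t-v_2\sinh t=e_1$, so on pattern $\{1\}$,
$$
Y_1\sim N(0,\tfrac12),\qquad X\mid Y_1\sim N(e_1Y_1,\;I+\tfrac12e_2e_2^\top).
$$
This law is free of $t$, and the same holds on pattern $\{2\}$. However, $B=\frac12(2I-N_t)A_t^{-1}$ has off-diagonal entries $-t/4+O(t^2)$.

*(c)* Let $\mathcal Q=[-1,1]^q$. Reveal each pair $P$ with probability $q^{-2}1_{\mathcal Q}(Y)$, and otherwise reveal nothing. Assumption 3 holds for some $\kappa>0$. Let $g_x$ and $g_x'$ be the densities of $Y$ given $X=x$ under the true parameter and a nearby one. For the latter, reveal $P$ with probability
$$
1_{\mathcal Q}(y)\Big\{q^{-2}+\sum_xc_{P,x}(y_P)g_x'(y)\Big\}.
$$
For fixed $y_P$, matching the observed sub-densities for all $x$ is a linear system in the coefficients $c_{P,x}(y_P)$. Its matrix is the Gram matrix of the functions $g_x'(y_P,\cdot)$ on $[-1,1]^{q-2}$.

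At the true parameter, these functions are positive multiples of distinct exponentials times a common positive function, so they are linearly independent. By compactness, the Gram matrix has a uniformly bounded inverse for $y_P\in[-1,1]^2$ and nearby parameters. The right side of the system tends to zero uniformly as the parameter approaches the truth. Hence the displayed probabilities lie in $[0,2q^{-2}]$ for nearby parameters, and they define a valid mechanism. ∎

### A.7 Proof of Proposition 2

We use Assouad's lemma (Tsybakov, 2009, Theorem 2.12). Suppose sample distributions are indexed by $\{\pm1\}^M$, and neighbours are within total variation distance $1/10$. Then any estimator of the index has expected Hamming error at least $0.45M$ at some index. At that index, its error is at least $M/10$ with probability at least $1/3$. Nearest-neighbour decoding transfers this bound to squared Frobenius loss. It suffices to prove the two terms separately.

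*The term $pq/n$.* Take complete data with $\Sigma_X=I$, $\Sigma=I$ and $B=B_0+tE$. Here $B_0$ has an identity block in the rows of $V$ and zeros elsewhere, and $E\in\{\pm1\}^{p\times q}$. Neighbours have Kullback–Leibler divergence $2nt^2$. Take $t=c/\sqrt n$. The assumptions hold for large $n$, and the resulting bound is $cpq/n$.

*The term $q^2/(nh^2)$.* Let $E$ range over symmetric $q\times q$ sign matrices, and put $D=I+t(qI+E)$ with $t\le1/(2q^2)$. Then $I\preceq D\preceq(1+1/q)I$. Let $Y\sim N(0,D)$, with density $g_D$. Let $q$ of the shadow variables equal $2\sqrt h\,Y$ plus independent standard normal noise, and denote their density by $f_D$. Let the remaining covariates be independent standard normals. Then
$$
\Theta=D^{-1}+4hI,
$$
and the nonzero block of $B_V$ is $2\sqrt h\,\Sigma$, with $\Sigma\succeq\frac45I$. Thus Assumption 5 holds.

Reveal all responses with probability
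$$
\frac{g_I(Y)}{2g_D(Y)}\le\tfrac12(\det D)^{1/2}\le\tfrac12\sqrt e<\tfrac56,
$$
and otherwise reveal none. Records are complete with probability $1/2$, so Assumption 3 holds. The sub-density of complete records does not depend on $D$. On empty records, the informative shadow variables have sub-density $f_D-f_I/2\ge f_D/6$. For neighbours $D,D'$, the observed-data laws therefore satisfy
$$
\chi^2(P_D\,\|\,P_{D'})\le6\chi^2(f_D\,\|\,f_{D'})\le Ch^2t^2 .
$$
The last step holds because the two Gaussian covariance matrices are at least $I$ and differ by at most $Cht$ in Frobenius norm.

Take $t=c/(h\sqrt n)$, which is allowed for large $n$. For any two members of the family, $\|\Theta-\Theta'\|_F\ge\|D-D'\|_F/4$. Assouad's lemma gives the bound $cq^2t^2$, which is of order $q^2/(nh^2)$. ∎
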